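\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\limd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}

\begin{document}

\title{A short proof of the anisotropic scaling limit theorem\\
for long-range dependent linear random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surgailis determined the scaling limits of a long-range dependent linear random field on $\Z^3$
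summed over rectangles with sides of order $\la^{\gamma_i}$, $i=1,2,3$. His theorem has six cases,
and his proof takes them one at a time. We give a short, self-contained proof with no case
analysis. The moving-average coefficients are cut into dyadic shells. Counting lattice points bounds
the contribution of a shell by a power of $\la$ whose exponent is a concave function of the
logarithmic scale of the shell. Only the shells near the maximum of this function matter, and each of
them is handled by bounded convergence. The same argument yields the normalization and the
existence of the limit field, and it works on $\Z^d$ for every $d$.
\end{abstract}

{\small\noindent {\it Keywords:} linear random field; long-range dependence; anisotropic scaling;
scaling transition; dyadic decomposition}

\section{Introduction}

Given a stationary random field (RF) $X$ on $\Z^d$ and exponents $\gamma_1,\dots,\gamma_d>0$, put
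\begin{equation}\label{S}
S_\la(x):=\sum_{t\in K_\la(x)}X(t),\qquad
K_\la(x):=\{t\in\Z^d:\ 0<t_i\le\la^{\gamma_i}x_i,\ i=1,\dots,d\},\qquad x\in\R^d_+ .
\end{equation}
The anisotropic scaling problem asks for the limit of $S_\la$, suitably normalized, as $\la\to\infty$.

Under long-range dependence the limit can change abruptly with the ratios of the $\gamma_i$.
This scaling transition was described for planar RFs in \cite{ps2015}, \cite{ps2016}, \cite{pils2017}.
Bierm\'e, Durieu and Wang \cite{bdw2017} found it in all dimensions $d\ge2$ for a RF built from a random graph,
and Damarackas and Paulauskas \cite{dp2019} gave simple linear examples on $\Z^2$ and $\Z^3$.
For isotropic scaling of linear RFs see Lahiri and Robinson \cite{lr2016}.

This note concerns the model that Surgailis \cite{sur2019} studied for $d=3$:
\begin{equation}\label{X}
X(t)=\sum_{s\in\Z^d}a(t-s)\vep(s),\qquad
a(t)=\frac{g(t)}{\big(\sum_{i=1}^d c_i(|t_i|\vee1)^{q_i/\nu}\big)^{\nu}},\qquad t\in\Z^d .
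\end{equation}
Here the $\vep(s)$ are i.i.d.\ with mean $0$ and variance $1$, the function $g$ is bounded and tends
to $1$ at infinity, and $\nu,c_i,q_i$ are positive numbers with
\begin{equation}\label{Q}
1<Q:=\sum_{i=1}^d\frac1{q_i}<2 .
\end{equation}
The main result of that paper, \cite[Theorem 4.1]{sur2019}, exhibits six Gaussian limits, each with
its own normalization and range of parameters. The proof first shows, by six separate
estimates of singular multiple integrals, that the limit kernels are square integrable. It then rescales
the partial sums case by case and passes to the limit by dominated convergence. The
domination is written out for the first case, with $\nu=1$ and $g\equiv1$. We know of no other proof.
The spectral method of \cite{ps2015}, \cite{bdw2017}, \cite{sur2023} needs the behavior of the spectral
density at the origin, which for \eqref{X} is stated only as a conjecture in \cite[Remark 2.2]{sur2019}.

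We replace all the integral estimates and dominating functions by one counting bound,
Proposition \ref{shell}. It says that the coefficients $a(t)$ with $\max_i|t_i|^{q_i}$ of order $\la^\theta$
contribute $O(\la^{H(\theta)})$ to $S_\la(x)$, for an explicit concave function $H$.
The six sets of hypotheses in \cite{sur2019} turn out to be the six ways in which $H$ can have a
unique maximum point, and each of the six normalizations equals $\la^{\max H}$. Near the maximizing
scale the rescaled coefficients are bounded and compactly supported, so no singularity has to be
controlled. Since the dimension plays no role, we also obtain the extension to $d>3$
anticipated in \cite[Sec.~1]{sur2019}.

Sec.~2 introduces $H$ and proves the counting bound. Sec.~3 defines the limit RFs by a single formula.
Sec.~4 states the theorem and reads off the six cases for $d=3$. The proof is in Sec.~5.

Several ingredients are borrowed. The reduction to $L^2$-convergence of step functions
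(Proposition \ref{clt}) is \cite[Proposition 5.1]{sur2019}, which adapts
\cite[Proposition 14.3.2]{gks2012}; we include a proof. Our change of variables collects those
of \cite[Sec.~5]{sur2019} into one. The division of the coordinates into three groups, which allows a single
statement in all dimensions, appears for a different model in \cite{bdw2017}.
Dyadic decomposition of a homogeneous kernel is a standard tool of harmonic analysis, see \cite{stein1993}.
No result from these works is assumed.

\smallskip
{\it Notation.} $\R_+:=(0,\infty)$; $\wedge$ and $\vee$ are minimum and maximum; $\one(\cdot)$ is an indicator;
$\|\cdot\|$ is the norm of $L^2(\R^d)$. The arrows $\limd$ and $\limfdd$ mean convergence in distribution
and of finite-dimensional distributions. Throughout, $\la>1$ and
$n_i:=\la^{\gamma_i}$. Constants $C$ may depend on $x$ and on the model, but not on $\la$, $\theta$ or $k$.
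Statements of \cite{sur2019} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{The dominant scale}

Define
\begin{equation}\label{H}
H(\theta):=-\theta+\sum_{i=1}^d\min\Big\{\gamma_i+\frac{\theta}{2q_i},\ \frac{\gamma_i}2+\frac{\theta}{q_i}\Big\},
\qquad\theta\in\R .
\end{equation}
Equivalently,
\begin{equation}\label{Hprod}
\la^{2H(\theta)}=\la^{-2\theta}\prod_{i=1}^d n_iL_i\,(n_i\wedge L_i),\qquad\text{where } L_i:=\la^{\theta/q_i}.
\end{equation}
The function $H$ is concave and piecewise linear, with corners at the points $\theta_i:=\gamma_iq_i$.
A number $\theta_*$ divides the coordinates into three groups:
\[
I_<:=\{i:\theta_i<\theta_*\},\qquad I_=:=\{i:\theta_i=\theta_*\},\qquad I_>:=\{i:\theta_i>\theta_*\}.
\]
Write $Q(I):=\sum_{i\in I}\frac1{2q_i}+\sum_{i\notin I}\frac1{q_i}$. The slope of $H$ is $Q(I_<)-1$
just to the left of $\theta_*$, and $Q(I_<\cup I_=)-1$ just to the right. We call $\theta_*$ {\it dominant} if
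\begin{equation}\label{dom}
Q(I_<\cup I_=)<1<Q(I_<),
\end{equation}
that is, if $\theta_*$ is the unique maximum point of $H$. In that case $I_=$ is nonempty, so $\theta_*>0$,
and by concavity there is a $\delta>0$ such that
\begin{equation}\label{peak}
H(\theta)\le H(\theta_*)-\delta|\theta-\theta_*|,\qquad\theta\in\R .
\end{equation}

\subsection{The contribution of one shell}

For $z\in\R^d$ let $\rho(z):=\max_i|z_i|^{q_i}$ and $\rho_+(z):=\rho(z)\vee1$, and put
\[
\phi(z):=\Big(\sum_{i=1}^d c_i|z_i|^{q_i/\nu}\Big)^{-\nu}\quad(z\ne0),\qquad\phi(0):=0 .
\]
We use only two properties of the coefficients $a(v)$, $v\in\Z^d$:
\begin{gather}
|a(v)|\le C/\rho_+(v), \label{a1}\\
\mu\,a(v)\to\phi(z)\quad\text{whenever }\ \mu\to\infty\ \text{ and }\
(v_i/\mu^{1/q_i})_{i\le d}\to z\ne0 . \label{a2}
\end{gather}
The first is clear from \eqref{X}. The second holds because $\mu a(v)=g(v)\phi(w)$ with
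$w_i=(|v_i|\vee1)/\mu^{1/q_i}\to|z_i|$, and $|v|\to\infty$.
The shell $2^{k-1}<\rho_+\le2^k$ contains at most $3^d2^{kQ}$ lattice points, so
$\sum_v a(v)^2\le C\sum_{k\ge0}2^{k(Q-2)}<\infty$ and $X$ is well defined.

\begin{prop}\label{shell}
For $\theta\in\R$ let $b(v):=a(v)\one\big(\la^\theta/2<\rho_+(v)\le\la^\theta\big)$ and
$h(s):=\sum_{t\in K_\la(x)}b(t-s)$. Then
\[
\sum_{s\in\Z^d}h(s)^2\le C\la^{2H(\theta)} .
\]
\end{prop}

\begin{proof}
If $\theta<0$ then $b=0$. Otherwise $L_i=\la^{\theta/q_i}\ge1$, so $b$ is supported in a box with at most $3L_i$
lattice points along its $i$th side. The box $K_\la(x)$ has at most $x_in_i$ points along that side, and
$|b|\le C\la^{-\theta}$ by \eqref{a1}. Counting terms gives
\[
\max_s|h(s)|\le C\la^{-\theta}\prod_{i=1}^d(n_i\wedge L_i),\qquad
\sum_s|h(s)|\le C\la^{-\theta}\prod_{i=1}^d n_iL_i .
\]
Multiply the two bounds and use \eqref{Hprod}.
\end{proof}

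\section{Limiting Gaussian random fields}

Let $\theta_*$ be dominant. For $u,y\in\R^d$ define $\tau=\tau(u,y)$ and $z=z(u,y)$ in $\R^d$ by
\begin{equation}\label{tz}
(\tau_i,z_i):=
\begin{cases}
(y_i,\ -u_i), & i\in I_<,\\
(y_i,\ y_i-u_i), & i\in I_=,\\
(u_i,\ y_i), & i\in I_> .
\end{cases}
\end{equation}
With $(0,x]:=\prod_i(0,x_i]$ and $W$ a standard Gaussian white noise on $\R^d$, set
\begin{equation}\label{Y}
\Y(x):=\int_{\R^d}f_x(u)\,W(\dd u),\qquad
f_x(u):=\int_{\R^d}\phi(z)\,\one\big(\tau\in(0,x]\big)\,\dd y,\qquad x\in\R^d_+ .
\end{equation}
That $f_x\in L^2(\R^d)$ will come out of the proof of the limit theorem.

In $f_x(u)$, a coordinate in $I_<$ produces a factor $x_i$. A coordinate in $I_=$ produces an integral over $(0,x_i]$.
A coordinate in $I_>$ produces a factor $\one(0<u_i\le x_i)$ and an integral over $\R$.
For example, if $d=3$ and $I_<$, $I_=$, $I_>$ are $\{1\}$, $\{2\}$, $\{3\}$, then
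\[
f_x(u)=x_1\,\one(0<u_3\le x_3)\int_0^{x_2}\!\!\int_\R\phi(u_1,y_2-u_2,y_3)\,\dd y_3\,\dd y_2 .
\]
When $d=3$ and $\theta_1\le\theta_2\le\theta_3$, the set $I_=$ determines the other two groups, and is one of
\[
\{1\},\quad\{2\},\quad\{3\},\quad\{1,2\},\quad\{2,3\},\quad\{1,2,3\}.
\]
For these six sets, \eqref{Y} is the definition of the RFs $\Y_1$, $\Y_2$, $\Y_3$, $\Y_{12}$, $\Y_{23}$, $\Y_0$
of \cite[Sec.~3]{sur2019}, in this order.

\section{The main result}

\begin{thm}\label{main}
Let $d\ge1$, let $X$ satisfy \eqref{X}--\eqref{Q}, and let $\gamma\in\R^d_+$. Suppose that $\theta_*$ is dominant.
Then $f_x\in L^2(\R^d)$ for every $x\in\R^d_+$, and
\[
\la^{-H(\theta_*)}S_\la(x)\ \limfdd\ \Y(x),\qquad\la\to\infty .
\]
\end{thm}

For $d=3$ this is the main theorem of \cite{sur2019}. To state it, write
\[
Q_1:=\frac1{2q_1}+\frac1{q_2}+\frac1{q_3},\qquad Q_2:=\frac1{2q_1}+\frac1{2q_2}+\frac1{q_3},
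\]
and recall that $\theta_i=\gamma_iq_i$.

\begin{cor}[{\cite[Theorem 4.1]{sur2019}}]\label{three}
Let $d=3$ and let $X$ satisfy \eqref{X}--\eqref{Q}. Under the conditions in any row of the table below,
the finite-dimensional distributions of $\la^{-H_*}S_\la$ converge to those of the RF in the last column.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l|l}
 & \text{condition on }q & \text{condition on }\gamma & H_* & \text{limit}\\ \hline
{\rm(i)} & Q_1<1 & \theta_1<\theta_2\le\theta_3 &
 \frac{3\gamma_1+\gamma_2+\gamma_3}2+\theta_1\big(\frac1{q_2}+\frac1{q_3}-1\big) & \Y_1\\
{\rm(ii)} & Q_2<1<Q_1 & \theta_1<\theta_2<\theta_3 &
 \frac{2\gamma_1+3\gamma_2+\gamma_3}2+\theta_2\big(\frac1{2q_1}+\frac1{q_3}-1\big) & \Y_2\\
{\rm(iii)} & 1<Q_2 & \theta_1\le\theta_2<\theta_3 &
 \frac{2\gamma_1+2\gamma_2+3\gamma_3}2+\theta_3\big(\frac1{2q_1}+\frac1{2q_2}-1\big) & \Y_3\\
{\rm(iv)} & Q_2<1 & \theta_1=\theta_2<\theta_3 &
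 \frac{3\gamma_1+3\gamma_2+\gamma_3}2+\theta_1\big(\frac1{q_3}-1\big) & \Y_{12}\\
{\rm(v)} & 1<Q_1 & \theta_1<\theta_2=\theta_3 &
 \frac{2\gamma_1+3\gamma_2+3\gamma_3}2+\theta_2\big(\frac1{2q_1}-1\big) & \Y_{23}\\
{\rm(vi)} & \text{none} & \theta_1=\theta_2=\theta_3 &
 \frac{3\gamma_1+3\gamma_2+3\gamma_3}2-\theta_1 & \Y_0
\end{array}
\]
\end{cor}

\begin{proof}
Take for $\theta_*$ the $\theta_i$ that appears in $H_*$; then $H_*=H(\theta_*)$. The values of $Q(I)$ at
$I=\emptyset$, $\{1\}$, $\{1,2\}$, $\{1,2,3\}$ are $Q$, $Q_1$, $Q_2$, $Q/2$. Since $Q/2<1<Q$,
the condition on $q$ is \eqref{dom}.
\end{proof}

\begin{remark}
In the arXiv version of \cite{sur2019} the condition in (v) is printed as $1<\sum_{i=1}^3\frac1{2q_i}$,
which contradicts \eqref{Q}. The intended condition is $1<Q_1$, the range in which $\Y_{23}$ is defined in
\cite[Theorem 3.1\,(i5)]{sur2019}. Theorem \ref{main} does not assume that the $\theta_i$ are ordered, so it also
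contains \cite[Corollary 4.2]{sur2019}.
\end{remark}

\begin{remark}
The slope of $H$ decreases from $Q-1>0$ to $Q/2-1<0$. Hence a dominant $\theta_*$ exists unless $H$ is constant
on some interval. In particular it exists for every $\gamma$ if no $Q(I)$ equals $1$. For $d=3$, a flat piece of $H$
occurs only in the boundary situations left open in \cite[Remark 4.1]{sur2019}. We do not treat them either.
\end{remark}

\section{Proof of Theorem \ref{main}}

Given positive numbers $m_i=m_i(\la)\to\infty$, associate with $h\in\ell^2(\Z^d)$ the step function
\begin{equation}\label{step}
\tilde h(u):=(m_1\cdots m_d)^{1/2}\,h\big(\lceil m_1u_1\rceil,\dots,\lceil m_du_d\rceil\big),\qquad u\in\R^d .
\end{equation}
The map $h\mapsto\tilde h$ is a linear isometry of $\ell^2(\Z^d)$ into $L^2(\R^d)$.

\begin{prop}\label{clt}
If $\tilde h_\la\to f$ in $L^2(\R^d)$, then $\sum_s h_\la(s)\vep(s)\limd\int f(u)W(\dd u)$.
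\end{prop}

\begin{proof}
By isometry, $\sum_s h_\la(s)^2\to\|f\|^2$. The cell $D_s:=\{u:\lceil m_iu_i\rceil=s_i\text{ for all }i\}$
has volume $(m_1\cdots m_d)^{-1}\to0$, so
\[
\sup_s|h_\la(s)|=\sup_s\|\tilde h_\la\one_{D_s}\|\le\|\tilde h_\la-f\|+\sup_s\|f\one_{D_s}\|\to0 .
\]
The characteristic function of $\vep(0)$ satisfies $\chi(\xi)=\exp\{-\xi^2/2+o(\xi^2)\}$ as $\xi\to0$.
Therefore $\prod_s\chi(\xi h_\la(s))\to\exp\{-\xi^2\|f\|^2/2\}$ for every $\xi\in\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
\mu:=\la^{\theta_*},\qquad \ell_i:=\mu^{1/q_i},\qquad m_i:=n_i\vee\ell_i .
\]
All these tend to infinity. The ratio $n_i/\ell_i$ tends to $0$ on $I_<$, equals $1$ on $I_=$, and tends to $\infty$ on $I_>$.
Fix $x\in\R^d_+$. We have
\[
\la^{-H(\theta_*)}S_\la(x)=\sum_s h_\la(s)\vep(s),\qquad
h_\la(s):=\la^{-H(\theta_*)}\sum_{t\in K_\la(x)}a(t-s).
\]
It suffices to show that $f_x\in L^2(\R^d)$ and $\|\tilde h_\la-f_x\|\to0$. Indeed, the $m_i$ do not depend on $x$,
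so this convergence extends to linear combinations over finitely many points $x$. Proposition \ref{clt} and the
Cram\'er--Wold device then give the theorem.

\medskip
\noindent{\it Step 1: decomposition into shells.} For $k\in\Z$ let
\[
a_k(v):=a(v)\,\one\big(2^{k-1}<\rho_+(v)/\mu\le2^k\big),\qquad
\phi_k(z):=\phi(z)\,\one\big(2^{k-1}<\rho(z)\le2^k\big).
\]
Define $h_{\la,k}$ and $f_{x,k}$ like $h_\la$ and $f_x$, with $a_k$ and $\phi_k$ in place of $a$ and $\phi$.
Pointwise, $\tilde h_\la=\sum_k\tilde h_{\la,k}$ because $K_\la(x)$ is finite, and $f_x=\sum_kf_{x,k}$
because $\phi\ge0$. Apply Proposition \ref{shell} with $\theta$ given by $\la^\theta=2^k\mu$, and then \eqref{peak}:
\begin{equation}\label{geom}
\|\tilde h_{\la,k}\|\le C\la^{H(\theta)-H(\theta_*)}\le C\la^{-\delta|\theta-\theta_*|}=C\,2^{-\delta|k|}.
\end{equation}

\medskip
\noindent{\it Step 2: the limit of one shell.} Fix $k$. For $u,y\in\R^d$ define $s,t\in\Z^d$ by
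\begin{equation}\label{st}
s_i:=\lceil m_iu_i\rceil,\qquad
t_i:=\begin{cases}\lceil n_iy_i\rceil, & i\in I_<\cup I_=,\\ s_i+\lceil\ell_iy_i\rceil, & i\in I_> .\end{cases}
\end{equation}
For fixed $u$, each value $t\in\Z^d$ is taken on a box of points $y$ of volume $\prod_i(n_i\wedge\ell_i)^{-1}$.
Also, \eqref{Hprod} gives $\la^{-H(\theta_*)}\prod_im_i^{1/2}=\mu\prod_i(n_i\wedge\ell_i)^{-1}$. Hence
\[
\tilde h_{\la,k}(u)=\int_{\R^d}F_\la(u,y)\,\dd y,\qquad
F_\la(u,y):=\mu\,a_k(t-s)\,\one\big(t\in K_\la(x)\big).
\]
The functions $F_\la$ have three properties.

\smallskip
(a) {\it They are uniformly bounded.} By \eqref{a1}, $|F_\la|\le C2^{-k}$.

\smallskip
(b) {\it They vanish outside a fixed bounded box.} If $F_\la(u,y)\ne0$, then $|t_i|\le x_in_i$ and
$|t_i-s_i|\le2^{k/q_i}\ell_i$, so $|s_i|\le(x_i+2^{k/q_i})m_i$. By \eqref{st}, both $|u_i|$ and $|y_i|$
are at most $x_i+2^{k/q_i}+1$.

\smallskip
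(c) {\it They converge almost everywhere.} Comparing \eqref{st} with \eqref{tz}, we see that
\[
t_i/n_i\to\tau_i,\qquad(t_i-s_i)/\ell_i\to z_i,\qquad i=1,\dots,d,
\]
and hence $\rho_+(t-s)/\mu\to\rho(z)$. By \eqref{a2},
$F_\la(u,y)\to\phi_k(z)\one(\tau\in(0,x])$, except possibly when $\rho(z)\in\{0,2^{k-1},2^k\}$ or
some $\tau_i\in\{0,x_i\}$. These exceptional points $(u,y)$ lie in finitely many hyperplanes.

\smallskip
By bounded convergence, the convergence in (c) also holds in $L^2(\R^{2d})$. Integrating over $y$ and using
(b) and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{one}
\|\tilde h_{\la,k}-f_{x,k}\|\to0,\qquad\la\to\infty .
\end{equation}

\medskip
\noindent{\it Step 3: summation.} By \eqref{geom} and \eqref{one}, $\|f_{x,k}\|\le C2^{-\delta|k|}$.
Thus $f_x\in L^2(\R^d)$, and
\[
\|\tilde h_\la-f_x\|\le\sum_{k\in\Z}\|\tilde h_{\la,k}-f_{x,k}\|\to0,
\]
since each term tends to $0$ and is at most $C2^{-\delta|k|}$.
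\end{proof}

\begin{thebibliography}{99}

\bibitem{bdw2017} Bierm\'e, H., Durieu, O. and Wang, Y. (2017) Invariance principles for operator-scaling
Gaussian random fields. {\it Ann. Appl. Probab.} 27, 1190--1234. arXiv:1504.04891.

\bibitem{dp2019} Damarackas, J. and Paulauskas, V. (2019) Some remarks on scaling transition in limit theorems
for random fields. arXiv:1903.09399.

\bibitem{gks2012} Giraitis, L., Koul, H.L. and Surgailis, D. (2012) {\it Large Sample Inference for Long Memory
Processes.} Imperial College Press, London.

\bibitem{lr2016} Lahiri, S.N. and Robinson, P.M. (2016) Central limit theorems for long range dependent spatial
linear processes. {\it Bernoulli} 22, 345--375. arXiv:1601.01131.

\bibitem{pils2017} Pilipauskait\.e, V. and Surgailis, D. (2017) Scaling transition for nonlinear random fields with
long-range dependence. {\it Stochastic Process. Appl.} 127, 2751--2779. arXiv:1603.05222.

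\bibitem{ps2015} Puplinskait\.e, D. and Surgailis, D. (2015) Scaling transition for long-range dependent Gaussian
random fields. {\it Stochastic Process. Appl.} 125, 2256--2271. arXiv:1409.2830.

\bibitem{ps2016} Puplinskait\.e, D. and Surgailis, D. (2016) Aggregation of autoregressive random fields and
anisotropic long-range dependence. {\it Bernoulli} 22, 2401--2441. arXiv:1303.2209.

\bibitem{stein1993} Stein, E.M. (1993) {\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals.} Princeton University Press, Princeton.

\bibitem{sur2019} Surgailis, D. (2019) Anisotropic scaling limits of long-range dependent linear random fields on
$\Z^3$. {\it J. Math. Anal. Appl.} 472, 328--351. arXiv:1805.03570.

\bibitem{sur2023} Surgailis, D. (2023) Scaling transition for singular linear random fields on $\Z^2$: spectral
approach. arXiv:2301.02015.

\end{thebibliography}

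\end{document}
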